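\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sEnd}{\mathcal{E}nd}
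\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}

\begin{document}

\title[Isocrystals and non-positive cotangent bundles]{Isocrystals on varieties with non-positive cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F30, 14F35, 14G17, 14J60}
\keywords{Isocrystals, monodromy groups, numerically flat bundles, Albanese morphism}

\begin{abstract}
We prove that every isocrystal on a smooth projective variety in characteristic $p>0$ has virtually abelian monodromy, provided the cotangent bundle has no subsheaf of positive degree. This answers a question of Baudin, Patakfalvi and Zhang.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety with an ample divisor $H$. Assume that no subsheaf of $\Omega^1_X$ has positive $H$-degree, that is
\begin{equation}\label{star}
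\mu_{\max}(\Omega^1_X)\le 0. \tag{$*$}
\end{equation}
Over the complex numbers, $X$ is then special in the sense of Campana, and by his theorem \cite[Thm.~7.8]{Cam04} every linear representation of the topological fundamental group has virtually abelian image. Equivalently, the algebraic monodromy group of any flat connection is \emph{virtually abelian}: its identity component is commutative. We prove here the corresponding statement for isocrystals over an algebraically closed field $k$ of characteristic $p>0$.

\medskip

The complex proof uses harmonic maps and Hodge theory, and starts from the fact that flat connections are representations of the fundamental group. A general isocrystal does not come from a representation of the \'etale fundamental group. In the absence of a Frobenius structure it has neither slopes nor $\ell$-adic companions.

\medskip

In characteristic $p$, condition \eqref{star} holds for all globally $F$-split varieties \cite[Thm.~1.8]{JLR26}. It also holds for non-uniruled varieties of dimension $d$ with numerically trivial canonical class if $p\ge (d-1)(d-2)$ \cite[Cor.~3.3]{Lan15}. Two extreme cases were understood. If $X$ satisfies \eqref{star} and is simply connected, Esnault and Shiho \cite{EsnShi18} showed that its convergent isocrystals are constant. If $X$ is an abelian variety, its isocrystals have commutative monodromy \cite{DTZ23}, \cite{DAd23}, and its $F$-isocrystals have constant slopes \cite{Tsu21}, \cite{DAd23}. Baudin, Patakfalvi and Zhang recently extended the constancy of slopes to all varieties satisfying \eqref{star}. They pose the first of the following questions, and expect a positive answer to the second (see \cite[\S1.2]{BPZ26}).
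\begin{itemize}
\item[i)] Under \eqref{star}, does every (convergent) isocrystal on $X$ have virtually abelian monodromy?
\item[ii)] Under \eqref{star}, is the \'etale fundamental group $\pi_1(X)$ virtually abelian?
\end{itemize}

\medskip

Theorem~\ref{thm:main} answers Question i) positively, for any $k$ and for all isocrystals, convergent or not. It says more precisely that, after a finite \'etale cover and a Frobenius pull-back, an isocrystal comes from the Albanese variety. We do not settle Question ii). However, Theorem~\ref{thm:rep} shows that the continuous linear representations of $\pi_1(X)$ over local fields of residue characteristic $p$ have virtually abelian image.

\medskip

The proof starts modulo $p$. In Section~\ref{sec:flat} we show that numerically flat bundles become direct sums of line bundles. Following Esnault and Mehta \cite{EsnMeh10}, we take the Zariski closure of a Frobenius orbit in a moduli space. The determinant line bundle forces the degrees of the iterates of the Verschiebung on this closure to grow, whereas \eqref{star} keeps them bounded.

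\medskip

In Section~\ref{sec:rep} we deduce that a $p$-adic representation with semisimple monodromy is rigid. It thus descends to a finite field, as in Simpson's argument \cite{Sim92}. There it has finite image, by the theory of companions, the constancy of slopes, and an argument of Koshikawa \cite{Kos17}. Esnault and Groechenig \cite{EsnGro20} combined rigidity and companions in a similar way.

\medskip

At this point a given crystal can be made trivial modulo any power of $p$, using only Frobenius and a $\Z_p^s$-tower coming from the Albanese variety. We conclude by successive approximation, a method used in \cite{EsnShi18} in the simply connected case. For this we need a uniform bound on crystalline torsion in the tower. It is proved in Section~\ref{sec:torsion}, by means of a weak form of a theorem of Esnault and Kerz \cite{EsnKer21} on Frobenius invariant sets of characters.

\section{The Albanese morphism}\label{sec:alb}

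Throughout, $k$ is algebraically closed of characteristic $p>0$, and $W=W(k)$, $W_N=W/p^N$, $K=W[1/p]$. We write $\sigma$ for the Frobenius of $W$ and $F$ for the absolute Frobenius of a scheme. The variety $X$ is smooth, connected and projective of dimension $d$ over $k$, and satisfies \eqref{star}.

A \emph{cover} is a connected finite \'etale cover. Condition \eqref{star} passes to covers, to extensions of $k$, and to the geometric fibres of a model of $X$ over a dense open subset of the base. A morphism $X'\to X$ is called \emph{admissible} if it is a cover composed with a power of $F$. Any two admissible morphisms are dominated by a third.

By \eqref{star}, slope semistable sheaves on $X$ are strongly semistable \cite[Thm.~2.1]{MehRam83}. A vector bundle is \emph{numerically flat} if it and its dual are nef. We use the following facts from \cite[\S\S4--5]{Lan11}. Numerically flat bundles form a Tannakian category, closed under extensions, in which kernels and cokernels are those of sheaves. They are semistable with numerically trivial Chern classes. Conversely, a strongly semistable reflexive sheaf with $ch_1\cdot H^{d-1}=ch_2\cdot H^{d-2}=0$ is numerically flat. Together with Bogomolov's inequality for strongly semistable sheaves \cite{Lan04}, this shows that the following sheaves are numerically flat:
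\begin{itemize}
\item[a)] torsion free quotients of degree $0$ of numerically flat bundles;
\item[b)] torsion free slope semistable sheaves with numerically trivial determinant and with the Hilbert polynomial of a trivial bundle.
\end{itemize}
By \eqref{star} and a), the image of a numerically flat bundle in $\Omega^1_X$ is numerically flat. Hence $\Omega^1_X$ has a largest numerically flat subsheaf $\Omega^{\rm fl}$, which contains all such images.

Fix a base point, let $a:X\to A$ be the Albanese morphism, and set
\[\Delta=\Delta(X)={\rm Ker}\big(\pi_1(X)\to\pi_1(A)\big).\]
The homomorphism $\pi_1(X)^{\rm ab}\to\pi_1(A)$ is surjective with finite kernel \cite[Lem.~5]{KatLan81}.

\begin{prop}\label{prop:alb}
\begin{itemize}
\item[i)] The morphism $a$ is surjective and smooth outside a subset of $X$ of codimension $\ge2$, and $a_*\sO_X=\sO_A$.
\item[ii)] The group $\Delta$ is topologically finitely generated.
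\end{itemize}
\end{prop}
\begin{proof}
The image of $a^*\Omega^1_A\to\Omega^1_X$ is a numerically flat quotient of a trivial bundle, so it is trivial. The map is injective on global sections \cite{Igu55}, hence it is injective. The saturation of its image has degree $\le 0$. Therefore $a^*\Omega^1_A$ is a subbundle outside codimension $2$, and $a$ is smooth there. In particular $a$ is surjective.

Let $X'\to X$ be a Galois cover with group $G$, and let $X'\to B\to A$ be the Stein factorization. Each prime divisor of $B$ is dominated by a prime divisor of $X'$, at whose generic point $X'\to A$ is smooth. The corresponding extension of discrete valuation rings has ramification index $1$ and separable residue extension. So $B\to A$ is \'etale in codimension $1$, and is \'etale by purity. For $X'=X$, the variety $B$ is then abelian, so $B=A$. This proves i).

Let $Y$ be the fibre of $a$ through the base point. In general $B\to A$ is Galois with group $G/G_0$, where $G_0$ is the stabilizer of a fibre of $X'\to B$ above $Y$. This fibre is connected, so $\pi_1(Y)$ maps onto $G_0$, while $\Delta$ maps into $G_0$. Thus $\pi_1(Y)\to\Delta$ is surjective, and $\pi_1(Y)$ is topologically finitely generated by \cite[X, Thm.~2.9]{SGA1}.
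\end{proof}

The Albanese varieties of the covers of $X$ therefore have dimension $\le d$. We call $X$ \emph{maximal} if they all have dimension $\dim A$. Every $X$ has a maximal cover. If $X$ is maximal and $X'$ is a cover, then $X'$ is maximal and the map of Albanese varieties is an isogeny, so that $\Delta(X')=\Delta\cap\pi_1(X')$.

\begin{prop}\label{prop:van}
For all but finitely many $L\in\Pic^0(X)$, one has $H^0(X,L\otimes\Omega^1_X)=0$ and $H^1(X,L)=0$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of $L$ with $H^0(X,L\otimes\Omega^1_X)\neq0$. For $L\in\Sigma$, the bundle $L^{-1}$ is a composition factor of $\Omega^{\rm fl}$. So $\Sigma$ is finite.

Let $S\subset\Pic^0(A)$ be the closed set of $L$ with $H^1(X,L)\ne0$. We spread out $a$. By semicontinuity and properness, it suffices to prove that the analogous set is finite on one geometric closed fibre $a_s:X_s\to A_s$. As $a_s$ is surjective, $\Pic^0(A_s)\to\Pic^0(X_s)$ has finite kernel. So we may assume $k=\bar\F_p$.

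The exact sequence $0\to L\to F_*L^p\to F_*(L^p\otimes\Omega^1_X)$ shows that $F^*:H^1(X,L)\to H^1(X,L^p)$ is injective when $L^p\notin\Sigma$. Hence multiplication by $p$ maps the positive dimensional components of $S$ into $S$. Suppose that $S$ is infinite. Then some component $Z$ of maximal dimension satisfies $p^nZ=Z$ with $n>0$. Periodic points of a polarized endomorphism are dense \cite[Thm.~5.1]{Fak03}, so $Z$ contains infinitely many $L$ of order prime to $p$.

For all but finitely many of them, $L$ is non-trivial and no $L^{p^i}$ lies in $\Sigma$. A power of $F^*$ is then bijective on $H^1(X,L)\neq 0$. By Artin--Schreier theory, $H^1(\pi_1(X),\chi)\ne0$, where $\chi:\pi_1(A)\to k^\times$ is the character corresponding to $L$. Since $H^1(\pi_1(A),\chi)=0$, the character $\chi^{-1}$ occurs in the space of continuous homomorphisms $\Hom(\Delta,k)$. This space is finite dimensional by Proposition~\ref{prop:alb}, a contradiction.
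\end{proof}

\section{Numerically flat bundles}\label{sec:flat}

Our first result is the analogue modulo $p$ of the main theorem.

\begin{thm}\label{thm:flat}
Let $V$ be a numerically flat bundle on $X$. There is an admissible morphism $f:X'\to X$ such that $f^*V$ is a direct sum of line bundles in $\Pic^0(X')$.
\end{thm}

Call a bundle \emph{potentially trivial} if some admissible pull-back of it is trivial. Torsion line bundles are potentially trivial. More generally, so is any bundle $V$ with $F^{e*}V\cong F^{e'*}V$ for some $e\neq e'$ \cite[Satz~1.4]{LanStu77}. The space $H^1(X,\sO_X)$ is the sum of $H^1_\et(X,\F_p)\otimes k$ and of a part on which $F^*$ is nilpotent, so it is killed by an admissible pull-back. Hence potentially trivial bundles are closed under extensions. Note also that a numerically trivial line bundle lies in $\Pic^0$ after an admissible pull-back.

\begin{prop}\label{prop:simple}
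Let $V$ be numerically flat of rank $r$. If all admissible pull-backs of $V$ are simple objects in the category of numerically flat bundles, then $r=1$.
\end{prop}
\begin{proof}
After an admissible pull-back and a twist by a line bundle, $\det V$ is trivial. Put $V_e=F^{e*}V$ and $\ad V_e=\sEnd(V_e)/\sO_X$.

\begin{claim}\label{claim:ad}
For $e$ large, $H^0(X,\ad V_e\otimes\Omega^1_X)=0$.
\end{claim}
\begin{proof}
The length of $(\ad V_e)^\vee$ is constant for $e\ge e_0$, say. Its composition factors are then the $F^{(e-e_0)*}U_i$, for a fixed finite list of bundles $U_i$. If $U_i$ is not potentially trivial, its Frobenius pull-backs are pairwise non-isomorphic, so only finitely many of them are composition factors of $\Omega^{\rm fl}$. For $e$ large, the image $I$ of any map $(\ad V_e)^\vee\to\Omega^1_X$ is thus potentially trivial. So is the inverse image of $I^\vee\subset\ad V_e$ in $\sEnd(V_e)$. The admissible pull-backs of $V_e$ have only scalar endomorphisms. Hence this inverse image has rank $1$, and $I=0$.
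\end{proof}

Replacing $V$ by some $V_e$, we assume that the vanishing holds for all $e\ge0$. Let $M$ be the projective moduli scheme \cite[Thm.~0.2]{Lan04} of Gieseker semistable sheaves on $X$ with numerically trivial determinant and with the Hilbert polynomial of $\sO_X^r$. By a) and b) of Section~\ref{sec:alb}, these sheaves are exactly the numerically flat bundles of rank $r$, and the stable ones are the simple objects.

Denote by $(-)^{(n)}$ the $n$-th Frobenius twist over $k$. Pull-back along the relative Frobenius $X\to X^{(n)}$ defines a morphism $\Phi_n:M^{(n)}\to M$. Its composite with the relative Frobenius $M\to M^{(n)}$ is the $n$-th iterate of a morphism $\Psi:M\to M$ with $\Psi[V_e]=[V_{e+1}]$.

The Zariski closure of $\{[V_e]: e\ge e_1\}$ is independent of $e_1$ for $e_1$ large, and $\Psi$ maps it onto itself. If it is finite, then $V$ is potentially trivial and $r=1$. Suppose that it has an irreducible component $Z$ of positive dimension. We give $Z$ its reduced structure. The determinant morphism is constant on $Z$. For infinitely many $n$ we have $\Psi^n(Z)=Z$, and for those $n$ we obtain a surjection $\Phi_n:Z^{(n)}\to Z$.

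\begin{claim}\label{claim:deg}
The morphism $\Phi_n:Z^{(n)}\to Z$ is finite of degree $p^{n\dim Z}$.
\end{claim}
\begin{proof}
By the Lefschetz theorem \cite[Thm.~10.2]{Lan11}, there is a smooth curve $C\subset X$ such that restriction of numerically flat bundles to $C$ is fully faithful and preserves simple objects. So $Z$ maps injectively to the moduli space of semistable bundles on $C$, with image in the locus of trivial determinant. The inverse determinant of cohomology is ample on this locus (see \cite{Fal93}). Let $\Theta$ be its pull-back to $Z$, which is ample.

By semistable reduction, any curve in $Z$ is dominated by a smooth projective curve $B$ over which there is a family $\sV$ of numerically flat bundles inducing $B\to M$. By Grothendieck--Riemann--Roch, the degree of $\Theta$ on $B$ is $c_2(\sV|_{C\times B})$. The same holds for $Z^{(n)}$. As $C\times B\to C^{(n)}\times B$ has degree $p^n$, the bundle $\Phi_n^*\Theta$ is numerically equivalent to $p^n\Theta^{(n)}$. The claim follows by taking top self-intersections.
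\end{proof}

Choose $e$ with $[V_e]\in Z$, and let $T\subset Z^{(n)}$ be the scheme theoretic fibre of $\Phi_n$ over $[V_{e+n}]$. By Claim~\ref{claim:deg}, $T$ is finite of length at least $p^{n\dim Z}$. It lies in the stable locus, over which the moduli stack is a $\mathbb{G}_m$-gerbe. So the inclusion $T\subset M^{(n)}$ is induced by a bundle $\sV$ on $X^{(n)}\times T$, with trivial determinant, whose pull-back to $X\times T$ is the constant family $(V_{e+n})_T$.

We now descend this isomorphism, on endomorphism algebras, through the $n$ relative Frobenius morphisms. At each step we have two algebras whose Frobenius pull-backs are identified with a Frobenius twist of $\sEnd(V_j)_T$, for some $j>e$. Their canonical connections act by derivations. They therefore differ by a section of the corresponding twist of $(\ad V_j\otimes\Omega^1_X)_T$. This section is zero by Claim~\ref{claim:ad}, so the two algebras are isomorphic by Cartier descent. After $n$ steps we get $\sEnd(\sV)\cong\sEnd(V_e^{(n)})_T$ as algebras.

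It follows that $\sV\cong (V_e^{(n)})_T\otimes\sL$ for a line bundle $\sL$, and $\sL^r$ is trivial. The closed immersion $T\to M^{(n)}$ thus factors through the finite group scheme $\Pic_{X^{(n)}/k}[r]$. The length of this group scheme does not depend on $n$. For $n$ large this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Replace $V$ by an admissible pull-back of maximal length. Its composition factors satisfy the hypothesis of Proposition~\ref{prop:simple}, so they are line bundles $L_i$. After a further admissible pull-back they lie in $\Pic^0$, and each $L=L_i\otimes L_j^{-1}$ is trivial or of infinite order. In both cases $H^1(X,L)$ is killed by an admissible pull-back: in the second case $H^1(X,L^{p^e})=0$ for $e$ large, by Proposition~\ref{prop:van}. So the extensions can be split one after the other.
\end{proof}

\section{Boundedness of torsion}\label{sec:torsion}

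In this section $X$ is maximal. Let $\Gamma=\Gamma(X)\cong\Z_p^s$ be the maximal pro-$p$ quotient of $\pi_1(A)$. Let $A_m\to A$ be the cover with group $\Gamma/p^m\Gamma$, and put $X_m=X\times_AA_m$. This is a cover of $X$ by Proposition~\ref{prop:alb}. We still write $a$ for $X_m\to A_m$, and consider the perfect complex of $W$-modules
\[\sK_m={\rm Cone}\big(R\Gamma_\crys(A_m/W)\xrightarrow{a^*}R\Gamma_\crys(X_m/W)\big).\]
Tensor products with $\sK_m$ are derived.

\begin{thm}\label{thm:torsion}
\begin{itemize}
\item[i)] One has $H^i(\sK_m\otimes k)=0$ for $i\le0$, and $H^1(\sK_m)=0$.
\item[ii)] There is an integer $c\geq 0$, independent of $m$, such that $p^c$ kills the torsion of $H^2(\sK_m)$.
\end{itemize}
\end{thm}

The next lemma is a weak form of the quasilinearity theorem of \cite{EsnKer21}. We include a proof.

\begin{lem}\label{lem:weight}
Let $\varphi$ be an automorphism of $\Gamma$ which is semisimple over $\bar\Q_p$, with eigenvalues $\alpha_1,\dots,\alpha_s$. Assume that $\alpha^\nu\ne1$ for all $\nu\in\N^s\setminus\{0\}$. Let $I\subset\Z_p[[\Gamma]]$ be an ideal with $\varphi(I)=I$. If some continuous character $\chi:\Gamma\to\bar\Q_p^\times$ kills $I$, then some character of finite order kills $I$.
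\end{lem}
\begin{proof}
Let $I_m$ be the inverse image of $I$ under the finite endomorphism of $\Z_p[[\Gamma]]$ induced by $p^m:\Gamma\to\Gamma$. It is $\varphi$-stable and is killed by $\chi^{p^m}$. By the lying-over theorem, it suffices to show that the trivial character kills $I_m$ for some $m$.

Let $\fo$ be the ring of integers of a large enough finite extension of $\Q_p$, with uniformizer $\varpi$. Choose linearly independent $v_1,\dots,v_s\in\Hom(\Gamma,p^2\fo)$ with $v_i\circ\varphi=\alpha_iv_i$. Then $\gamma\mapsto\exp(\sum z_iv_i(\gamma))$ defines a homomorphism from $\Z_p[[\Gamma]]$ to the ring $\fo\langle z_1,\dots,z_s\rangle$ of restricted power series. It is equivariant if $\varphi$ acts by $z_i\mapsto\alpha_iz_i$. For $m$ large, $\chi^{p^m}$ is obtained by evaluating at a point of $\fo^s$. So the maximal torsion free quotient $B$ of $\fo\langle z\rangle/(I_m)$ is non-zero.

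Choose a set of monomials, containing $1$, whose images form a basis of $B/\varpi$. As $B$ is flat and $\varpi$-adically complete, they form an orthonormal basis of $B[1/p]$. They are eigenvectors of $\varphi$. The coefficient of $1$ is therefore a continuous $\varphi$-invariant linear form $\epsilon$ on $\fo\langle z\rangle$, which kills $I_m$ and satisfies $\epsilon(1)=1$. Invariance gives $\epsilon(z^\nu)=\alpha^\nu\epsilon(z^\nu)$, so $\epsilon(z^\nu)=0$ for all $\nu\neq0$. Thus $\epsilon$ is the evaluation at $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
By Proposition~\ref{prop:alb}, $a^*$ is injective on $H^1(A_m,\sO)$ and on $H^0(A_m,\Omega^1)$, hence on $H^1_\dR(A_m)$. It is bijective on $H^0_\dR$. This gives the first assertion of i), and shows that $H^1(\sK_m)$ is torsion free. After inverting $p$, the map $a^*$ is bijective on $H^1_\crys$ because $X$ is maximal. It is injective on $H^2_\crys$ by Poincar\'e duality, because $a$ is surjective. So $H^1(\sK_m)=0$.

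We turn to ii). By i), the torsion of $H^2(\sK_m)$ is $D_m=H^1(\sK_m\otimes K/W)$, and $\sK_m\otimes K/W$ has no cohomology in lower degrees. The Hochschild--Serre spectral sequence then shows that $D_m$ is the submodule of $p^m\Gamma$-invariants in $D=\varinjlim D_m$. Put $\Lambda=W[[\Gamma]]$ and $D^\vee=\Hom_W(D,K/W)$. The $p^m\Gamma$-coinvariants of $D^\vee$ are dual to $D_m$, so they have finite length. By Nakayama's lemma $D^\vee$ is a finitely generated $\Lambda$-module. The annihilator of its quotient by the $p$-power torsion is
\[J=\{\lambda\in\Lambda:\ p^n\lambda D=0\text{ for some }n\}.\]
We have to show that $J=\Lambda$.

On the crystalline cohomology of $X_m$ and $A_m$, the kernel and cokernel of $F^*$ are killed by $p^d$ \cite[Thm.~8.20]{BerOgu78}. Hence $p^{3d}D\subset F^*D$. As $F^*$ is $\sigma$-linear and commutes with $\Gamma$, the ideal $J$ is stable under $\sigma$, acting on the coefficients of $\Lambda$. Lang's theorem, applied modulo the powers of the maximal ideal, gives $J=I\Lambda$ with $I=J\cap\Z_p[[\Gamma]]$.

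Choose a finitely generated field $k_0\subset k$ over which $X$, its base point and $a$ are defined. The automorphisms of $k$ over $k_0$ act on the pointed towers $(X_m)$ and $(A_m)$. So they act on $D$, semilinearly with respect to their actions on $W$ and on $\Gamma$. Thus $I$ is stable under the action of the absolute Galois group of $k_0$ on the $p$-adic Tate module $\Gamma$ of $A$. Extend $A$ to an abelian scheme of constant $p$-rank over a normal variety with function field $k_0$. The Frobenius element of a closed point gives an automorphism $\varphi$ of $\Gamma$ preserving $I$. It is induced by the Frobenius endomorphism of an abelian variety over a finite field $\F_q$. So it is semisimple, and its eigenvalues have complex absolute value $\sqrt q$. It therefore satisfies the hypothesis of Lemma~\ref{lem:weight}.

Suppose $J\neq\Lambda$. Then $\Z_p[[\Gamma]]/I$ is non-zero and has no $p$-torsion, so some character kills $I$. By the lemma, some character $\chi$ of finite order kills $J$. Then $D^\vee\otimes_{\Lambda,\chi}\bar K\neq0$. This is impossible, since the $p^m\Gamma$-coinvariants of $D^\vee$ have finite length for all $m$.
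\end{proof}

By part i), one has $H^1(\sK_m\otimes W_N)=H^2(\sK_m)[p^N]$. Under this identification, reduction modulo $p$ is multiplication by $p^{N-1}$. We draw two consequences.

\begin{cor}\label{cor:kernel}
The kernel $\Delta_p$ of $\pi_1(X)\to\Gamma$ has no quotient isomorphic to $\Z_p$.
\end{cor}
\begin{proof}
The map $H^1_\crys(A_m/W_N)\to H^1_\crys(X_m/W_N)$ is injective, with cokernel killed by $p^c$. The $F^*$-invariants of these groups are the groups $H^1_\et(-,\Z/p^N)$ (see \cite[II.5]{Ill79}). So $p^cH^1_\et(X_m,\Z/p^N)$ comes from $A_m$, and restricts to zero on $\Delta_p$. As $\Hom(\Delta_p,\Z/p^N)=\varinjlim_m H^1_\et(X_m,\Z/p^N)$, this group is killed by $p^c$ for all $N$.
\end{proof}

\begin{cor}\label{cor:small}
Let $E$ be a locally free crystal on $X_m/W$ which is trivial modulo $p^{c+1}$. Then $E$ is the pull-back of a locally free crystal on $A_m/W$.
\end{cor}
\begin{proof}
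Choose compatible finite affine open coverings of $A_m$ and $X_m$, smooth formal lifts of their members, and lifts of $a$. Taking $p$-adically completed divided power envelopes of the multiple intersections in the products of these lifts, we get a map $a^*:R_A^\bullet\to R_X^\bullet$ of \v Cech--Alexander cosimplicial rings. These rings are $p$-adically complete and $p$-torsion free, and they compute crystalline cohomology. Let $\partial$ be their differential. Crystals which are free of rank $r$ over $R^0$ are given by matrices $g\in GL_r(R^1)$ with $g_{01}g_{12}=g_{02}$. The crystal $E$ is given by such a cocycle $g\in GL_r(R^1_X)$ with $g\equiv1\bmod p^{c+1}$.

Let $n\ge c+1$. Suppose we have $h\in GL_r(R^1_A)$, with $h\equiv1\bmod p^{c+1}$, and matrices $x$, $y$ such that
\[g=a^*h+p^nx,\qquad h_{01}h_{12}=h_{02}+p^ny.\]
For $n=c+1$ one can take $h=1$. Computing $h_{01}h_{12}h_{23}$ in two ways gives $\partial y\equiv0\bmod p^{c+1}$. The cocycle relation for $g$ gives $\partial x+a^*y\equiv0\bmod p^{c+1}$. So the entries of $(x,y)$ define classes in $H^1(\sK_m\otimes W_{c+1})$. By Theorem~\ref{thm:torsion}, their images in $H^1(\sK_m\otimes k)$ vanish. That is, there are matrices $u$ over $R^0_X$ and $z$ over $R^1_A$ with
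\[x\equiv\partial u+a^*z,\qquad y\equiv-\partial z \pmod p.\]
Replace $h$ by $h+p^nz$, and $g$ by the equivalent cocycle $(1+p^nu_0)\,g\,(1+p^nu_1)^{-1}$. The two relations then hold with $n+1$ in place of $n$. The matrices $h$ and the changes of basis converge $p$-adically. In the limit $h$ is a cocycle and $g=a^*h$.
\end{proof}

\section{Representations of the fundamental group}\label{sec:rep}

Let $\K$ be a complete discretely valued field of residue characteristic $p$, with ring of integers $\fo$. We assume that $\K$ has characteristic $0$ or is a local field.

\begin{thm}\label{thm:rep}
Every continuous representation $\rho:\pi_1(X)\to GL_r(\K)$ has virtually abelian image. If $\K$ has characteristic $0$, there is a maximal cover $X'$ such that the restriction of $\rho$ to $\pi_1(X')$ factors through $\Gamma(X')$.
\end{thm}

\begin{lem}\label{lem:equal}
The theorem holds for $\K=\F_q((t))$.
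\end{lem}
\begin{proof}
We may assume that $\rho$ has values in $GL_r(\F_q[[t]])$. By \'etale descent, $\rho\bmod t^n$ defines a vector bundle on $X\otimes_kk[t]/t^n$. These bundles algebraize to a bundle $\sV$ on $X\otimes_kk[[t]]$. For any cover $X'$, the theorem on formal functions identifies the endomorphisms of $\sV$ over $X'\otimes_k k[[t]]$ with the commutant of $\rho(\pi_1(X'))$ in $M_r(k[[t]])$. The bundle $F^{e*}\sV$ is attached in the same way to the representation $\rho_e$ obtained by raising the matrix entries to the power $p^e$.

Let $k'$ be an algebraic closure of $k((t))$. The special fibre of $\sV$ is numerically flat, hence so is $\sV_{k'}$. We apply Theorem~\ref{thm:flat} over $k'$, noting that all covers of $X_{k'}$ come from $X$. It gives $e$ and $X'$ such that $\rho_e(\pi_1(X'))$ commutes with $r$ non-zero orthogonal idempotents of $M_r(k')$. This group is then abelian, and so is $\rho(\pi_1(X'))$.
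\end{proof}

\begin{lem}\label{lem:finite}
Assume that $k=\bar\F_p$ and $X=X_0\otimes_{\F_q}k$. Let $\K_0$ be a finite extension of $\Q_p$. Then every absolutely irreducible continuous representation $\tau:\pi_1(X_0)\to SL_r(\K_0)$ has finite image.
\end{lem}
\begin{proof}
By \cite{Cre87}, $\tau$ corresponds to an irreducible unit-root convergent $F$-isocrystal on $X_0$ with coefficients in $\bar\Q_p$ and trivial determinant. It is overconvergent as $X_0$ is proper. We use the following parts of the theory of companions \cite{Abe18}, \cite{AbeEsn19}, \cite{Ked22a}, \cite{Ked20}.
\begin{itemize}
\item[i)] The Frobenius eigenvalues at closed points are algebraic numbers. They have absolute value $1$ at all places not above $p$, including the archimedean ones.
\item[ii)] For any field automorphism $\iota$ of $\bar\Q_p$, their images under $\iota$ are the Frobenius eigenvalues of another irreducible overconvergent $F$-isocrystal on $X_0$ with trivial determinant.
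\end{itemize}
By \cite[Thm.~C]{BPZ26}, all $F$-isocrystals on a variety satisfying \eqref{star} have constant Newton polygon. The companion in ii) thus has a slope filtration \cite[Cor.~4.2]{Ked22b}. Being irreducible with trivial determinant, it has only the slope $0$. So the eigenvalues have absolute value $1$ at the places above $p$ as well, and they are roots of unity by Kronecker's theorem.

We finish as in \cite{Kos17}. There are finitely many roots of unity of degree $\le r$ over $\K_0$. By Chebotarev's theorem the trace of $\tau$ takes finitely many values. As $\tau$ is absolutely irreducible, its image is finite by Burnside's theorem.
\end{proof}

\begin{prop}\label{prop:rigid}
Assume that $k=\bar\F_p$, that $X$ is maximal and that $\K$ has characteristic $0$. Let $\tau:\pi_1(X)\to SL_r(\fo)$ be continuous and trivial modulo the maximal ideal. If $\tau|_\Delta$ is absolutely irreducible, then $\tau$ has finite image.
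\end{prop}
\begin{proof}
We use pseudo-representations in the sense of Chenevier's determinants. Let $\Pi$ be a topologically finitely generated profinite group. The deformations of the trivial $r$-dimensional pseudo-representation of $\Pi$ over $\F_p$ are parametrized by a complete noetherian local $\Z_p$-algebra $R_\Pi$ with residue field $\F_p$. It is topologically generated by the coefficients of the characteristic polynomials $P_\gamma(T)$, $\gamma\in\Pi$ \cite[\S3]{Che14}. A homomorphism from $R_\Pi$ to an algebraically closed field comes from a unique semisimple representation \cite[Thm.~A]{Che14}. This representation factors through the universal Cayley--Hamilton algebra, which is a finite $R_\Pi$-module \cite[Prop.~3.6]{WE18}. Hence a local homomorphism from $R_\Pi$ to the ring of integers of a local field comes from a continuous representation over a finite extension of that field.

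Let $R$ be the quotient of $R_{\pi_1(X)}$ on which all $\gamma\in\pi_1(X)$ have determinant $1$. Then $\tau$ defines a homomorphism $R\to\fo$. Let $\fp$ be a minimal prime contained in its kernel, and put $B=R/\fp$. We claim that $B$ is finite over $\Z_p$. Let $\fq$ be a prime of $B$ minimal over $pB$. It has height $1$, so it suffices to show that $B/\fq=\F_p$. Suppose to the contrary that $\dim B/\fq>0$.

Any one-dimensional quotient domain of $B/\fq$ embeds in some $\F_q[[t]]$, and gives a continuous representation $\rho$ over a local field of characteristic $p$. By Lemma~\ref{lem:equal}, $\rho$ is abelian on some $\pi_1(X')$. The group $\Delta\cap\pi_1(X')=\Delta(X')$ has finite image in $\pi_1(X')^{\rm ab}$, so $\rho(\Delta)$ is finite. For $\delta\in\Delta$, the coefficients of $P_\delta$ in $\F_q[[t]]$ are then constant, so $P_\delta$ maps to $(T-1)^r$. The primes of dimension one in $B/\fq$ have intersection zero. Hence $P_\delta\equiv(T-1)^r\bmod\fq$.

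By Proposition~\ref{prop:alb} ii), the ring $R_\Delta$ is noetherian, and we have just shown that $R_\Delta\to B$ sends the maximal ideal into $\fq$. The quotients of $R_\Delta$ by the powers of its maximal ideal are finite and discrete. So for every $m$ the trace ${\rm tr}:\Delta\to B/\fq^m$ is locally constant.

Choose $\delta_1,\dots,\delta_{r^2}\in\Delta$ whose images under $\tau$ form a basis of $M_r(\K)$. Then $b=\det({\rm tr}(\delta_i\delta_j))\in B$ is non-zero. Let $\tau_B$ be the representation over an algebraic closure of the fraction field of $B$. The $\tau_B(\delta_i)$ again form a basis of the matrix algebra. As $\dim B_\fq=1$, there is an $m$ with $\fq^m\subset b\,\fq B_\fq$.

Let $\gamma\in\pi_1(X)$. Since $\Delta$ is normal and $\gamma^{n!}$ tends to $1$, there is an $n>0$ such that
\[{\rm tr}(\gamma^n\delta_i\gamma^{-n}\delta_j)\equiv{\rm tr}(\delta_i\delta_j)\pmod{\fq^m}\qquad\text{for all }i,j.\]
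So the matrix of conjugation by $\tau_B(\gamma)^n$ in the basis $\tau_B(\delta_i)$ has entries in $B_\fq$ and is the identity modulo $\fq$. The ratios of the roots of $P_\gamma\bmod\fq$ are thus roots of unity. As the product of the roots is $1$, the roots themselves are roots of unity. The coefficients of $P_\gamma\bmod\fq$ are therefore algebraic over $\F_p$. Since $B/\fq$ is a local domain with residue field $\F_p$, they lie in $\F_p$. This holds for all $\gamma$, so $B/\fq=\F_p$, a contradiction. The claim is proved.

In particular $B$ embeds in $\fo$, and $\tau$ is conjugate over $\bar\K$ to a continuous representation $\tau_0$ over a finite extension $\K_0$ of $\Q_p$. Write $X=X_0\otimes_{\F_q}k$ with a rational base point, so that $\pi_1(X_0)=\pi_1(X)\rtimes\hat\Z$. The Frobenius generator $\phi$ of $\hat\Z$ acts on $R$. Some power of it fixes the minimal prime $\fp$, and a further power acts trivially on $B$. After enlarging $\F_q$ and $\K_0$, there is thus a $g\in SL_r(\K_0)$ with $\tau_0(\phi\gamma\phi^{-1})=g\,\tau_0(\gamma)\,g^{-1}$ for all $\gamma$. The matrix $g$ normalizes the order of $M_r(\K_0)$ spanned by the image of $\tau_0$, so it lies in a compact subgroup of $SL_r(\K_0)$. Hence $\tau_0$ extends continuously to $\pi_1(X_0)$, and Lemma~\ref{lem:finite} applies.
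\end{proof}

\begin{lem}\label{lem:spec}
There is a smooth connected projective variety $Y$ over $\bar\F_p$, satisfying \eqref{star}, such that $\pi_1(X)$ and $\pi_1(Y)$ have isomorphic maximal pro-$p$ quotients.
\end{lem}
\begin{proof}
Let $f:\mathcal X\to S$ be a smooth projective model of $X$, with $S$ integral of finite type over $\F_p$. The sheaves $R^if_*\F_p$ are constructible. Shrink $S$ so that they are locally constant and all geometric fibres satisfy \eqref{star}. Let $Y$ be a geometric closed fibre, and let $P_X\to P_Y$ be the specialization homomorphism on maximal pro-$p$ quotients. One has $H^1(P_Y,\F_p)=H^1_\et(Y,\F_p)$ and $H^2(P_Y,\F_p)\subset H^2_\et(Y,\F_p)$, and likewise for $X$. So $P_X\to P_Y$ induces a bijection on $H^1$ and an injection on $H^2$. Such a homomorphism of pro-$p$ groups is an isomorphism \cite[Prop.~1.6.15]{NSW08}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
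By Lemma~\ref{lem:equal} we may assume that $\K$ has characteristic $0$. We choose a stable lattice and replace $X$ by a cover, so that $X$ is maximal, $\rho\equiv1\bmod p^2$, and the Zariski closure $G$ of the image is connected.

Suppose that $G$ is not solvable. Over a finite extension of $\K$, a semisimple quotient of $G$ has an absolutely irreducible representation of dimension $\ge2$. Let $\tau$ be its composite with $\rho$. Then $\tau$ has infinite image and trivial determinant, and it is absolutely irreducible on the commutator subgroup of every open subgroup. On some cover of $X$, it is trivial modulo the maximal ideal, so it has pro-$p$ image. By Lemma~\ref{lem:spec} applied to this cover, we may view it as a representation of some $\pi_1(Y)$ with $Y$ over $\bar\F_p$. Its restriction to a maximal cover of $Y$ contradicts Proposition~\ref{prop:rigid}.

So $G$ is solvable, and $\rho$ is triangular over a finite extension of $\K$. The diagonal characters are $\equiv1\bmod p^2$, so their images are torsion free abelian pro-$p$ groups. They therefore factor through $\Gamma$, and $\rho(\Delta_p)$ is unipotent. A non-trivial compact unipotent group over $\K$ has a quotient isomorphic to $\Z_p$. By Corollary~\ref{cor:kernel}, $\rho(\Delta_p)$ is trivial.
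\end{proof}

\section{Main theorem}\label{sec:main}

An \emph{isocrystal} on $X$ is an object of the $\Q$-linearization of the category of coherent crystals on $X/W$. Isocrystals form a Tannakian category over $K$, neutralized by the base point. The convergent ones form a full subcategory closed under subquotients, so their monodromy groups are the same in both categories (see \cite{EsnShi18}). A \emph{lattice} of an isocrystal is a $p$-torsion free crystal $E$ representing it. We write $E_X$ for the value of $E$ on $X$, a coherent sheaf with a flat connection.

\begin{thm}\label{thm:main}
Let $X$ be a smooth connected projective variety over an algebraically closed field of characteristic $p>0$, such that $\mu_{\max}(\Omega^1_X)\le0$ for some polarization. Let $\sE$ be an isocrystal on $X$.
\begin{itemize}
\item[i)] There are a finite \'etale cover $X'\to X$ and an integer $e\geq 0$ such that $F^{e*}\sE|_{X'}$ is the pull-back of an isocrystal on the Albanese variety of $X'$.
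\item[ii)] The identity component of the monodromy group of $\sE$ is commutative.
\end{itemize}
\end{thm}

For convergent isocrystals, the next lemma is \cite[Lem.~2.4]{BPZ26}.

\begin{lem}\label{lem:lattice}
Every isocrystal $\sE$ on $X$ has a locally free lattice $E$ such that $E_X$ is numerically flat.
\end{lem}
\begin{proof}
Assume first that $\sE$ is irreducible. Under \eqref{star}, the maximal destabilizing subsheaf of a torsion free sheaf with a connection is horizontal. Langton's algorithm, carried out in \cite[Props.~4.1, 4.2]{EsnShi18}, thus produces a lattice $E$ with $E_X$ torsion free and slope semistable. Convergence plays no role in this step. The crystalline Chern classes of $E_X$ vanish rationally, by \cite[Prop.~3.1]{EsnShi18} if $\sE$ is convergent and by \cite{BhaLur23} in general. So $E_X$ is numerically flat by b) of Section~\ref{sec:alb}. As $E$ has no $p$-torsion, it is locally free.

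Now let $0\to\sE'\to\sE\to\sE''\to0$ be exact, and let $E'$ and $E''$ be lattices of $\sE'$ and $\sE''$ as in the statement. Take any lattice of $\sE$ with image $E''$, and add $p^{-n}E'$ to it. For $n$ large the result is an extension of $E''$ by $p^{-n}E'$. We conclude by induction on the length.
\end{proof}

The following facts are well known, at least in the convergent case.

\begin{lem}\label{lem:monodromy}
\begin{itemize}
\item[i)] The monodromy group of $F^*\sE$ is the $\sigma$-twist of that of $\sE$.
\item[ii)] For a cover $X'\to X$, the monodromy group of $\sE|_{X'}$ has finite index in that of $\sE$.
\end{itemize}
\end{lem}
\begin{proof}
For i), it suffices to show that $F^*$ induces a bijection on the subobjects of any isocrystal, as full faithfulness then follows by considering graphs. Injectivity holds by faithful flatness, so surjectivity is a local question. Take a formal lift $R$ of an affine open subset, with invertible \'etale coordinates $t_i$ and the Frobenius lift $t_i\mapsto t_i^p$. Let $P$ be the value of a lattice on $R$. Then $F^*P=\bigoplus t^\nu P$, where $0\le\nu_i<p$. The operator $\theta_i=\nabla(t_i\partial/\partial t_i)$ preserves $t^\nu P$, and acts on it as $\nu_i$ modulo $p$. So the projection onto $P$ is the limit of the operators $\prod_i(1-\theta_i^{p-1})^{p^n}$. A horizontal submodule $Q\subset F^*P[1/p]$ is closed, hence it is stable under this projection. As the $t_i$ are units, $Q=F^*(Q\cap P[1/p])$, and $Q\cap P[1/p]$ is horizontal in $P[1/p]$.

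For ii), we may assume that the cover is Galois. Let $G'\subset G$ be the two groups. By Chevalley's theorem, $G'$ is the stabilizer of a line in a representation of $G$. This line is the fibre of a rank one subobject over $X'$. The product of the Galois conjugates of this subobject, taken in a symmetric power, descends to $X$. By unique factorization in the symmetric algebra, the $G$-orbit of the line is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Isocrystals on an abelian variety have commutative monodromy \cite{DTZ23}. So ii) follows from i) and Lemma~\ref{lem:monodromy}. In proving i), we may replace $\sE$ by an admissible pull-back and treat direct summands separately, by functoriality of the Albanese variety. Let $E$ be a lattice as in Lemma~\ref{lem:lattice}.

\medskip

We first reduce to the case where $E$ is trivial modulo $p$. By Theorem~\ref{thm:flat}, after an admissible pull-back we have
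\[E_X=\bigoplus_i (F^*L_i)^{\oplus r_i}\]
with the canonical connection. Here $L_i\in\Pic^0(X)=\Pic^0(A)$, and $L_{ij}=L_i\otimes L_j^{-1}$ has infinite order for $i\ne j$. By Proposition~\ref{prop:van}, after a further Frobenius pull-back, $H^1(X,L_{ij})$ and $H^0(X,L_{ij}\otimes\Omega^1_X)$ vanish for $i\neq j$. The Cartier isomorphism then gives $H^1_\dR(X,F^*L_{ij})=0$.

Suppose that the decomposition of $E_X$ has been lifted to the crystal $E/p^N$. The obstruction to lifting it further to $E/p^{N+1}$ is a matrix with entries in the groups $H^1_\dR(X,F^*L_{ij})$, $i\neq j$, so it vanishes. Hence $E=\bigoplus E_i$, where $E_i$ reduces to $(F^*L_i)^{\oplus r_i}$.

Line bundles in $\Pic^0$ with a flat connection, on a lift of $A$ to $W$, are parametrized by the universal vector extension of the dual, which is smooth over $W$ \cite{MazMes74}. So $F^*L_i$ with its canonical connection lifts to a rank one crystal $\sL_i$ on $A$. Replacing $E$ by $E_i\otimes a^*\sL_i^{-1}$, we may assume that $E/p$ is the trivial crystal of some rank $r$.

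\medskip

Next we attach a representation to $E$; compare \cite[\S2.2]{BPZ26}. The map $F^*$ on $H^1_\dR$ factors through $H^1(\sO)$. So the group $H^1_\dR$ of any cover of $X$ is killed by an admissible pull-back. The lifts of the trivial crystal from $W_N$ to $W_{N+1}$ are classified by matrices with entries in $H^1_\dR$. By induction on $N$, it follows that $F^{e*}E/p^N$ is trivial on $Y$, for all large $e$ and all sufficiently large pointed Galois covers $Y\to X$.

For such $e$ and $Y$, the module $H^0_\crys(Y/W_N,F^{e*}E)$ is free of rank $r$ over $W_N$, and $\pi_1(X)$ acts on it through the Galois group of $Y$. Its twist by $\sigma^{-e}$ does not depend on $e$ and $Y$, the identifications being given by pull-back. These modules are compatible as $N$ varies, and define a continuous representation
\[\rho:\pi_1(X)\to GL_r(W).\]
By \'etale descent, if $\rho\bmod p^N$ is trivial on $\pi_1(X')$ for a cover $X'$, then $F^{e*}E/p^N$ is trivial on $X'$ for $e$ large.

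\medskip

By Theorem~\ref{thm:rep}, we may replace $X$ by a maximal cover for which $\rho$ factors through $\Gamma=\Gamma(X)$. Let $c$ be the integer attached to this cover by Theorem~\ref{thm:torsion}. Choose $m$ such that $\rho\bmod p^{c+1}$ is trivial on $p^m\Gamma$, hence on $\pi_1(X_m)$. For $e$ large, the crystal $F^{e*}E|_{X_m}$ is trivial modulo $p^{c+1}$. By Corollary~\ref{cor:small}, it is the pull-back of a crystal on the abelian variety $A_m$. As $X_m\to A_m$ factors through the Albanese variety of $X_m$, assertion i) follows.
\end{proof}

Combining the theorem with \cite[Thm.~1.8]{JLR26}, we obtain the following.

\begin{cor}
Every isocrystal on a smooth projective globally $F$-split variety over $k$ has virtually abelian monodromy.
\end{cor}

\begin{rmk}
If $\pi_1(X)$ is trivial, then $A=0$, and Theorem~\ref{thm:main} i) and Lemma~\ref{lem:monodromy} i) show that all isocrystals on $X$ are constant. For convergent ones this is the theorem of Esnault and Shiho quoted in the introduction.

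\medskip

In general the cover $X'$ in Theorem~\ref{thm:main} depends on $\sE$. For $X$ maximal, Question ii) of the introduction asks whether $\Delta$ is finite. Our results show that $\Delta$ is topologically finitely generated, and that it has finite image in every representation of $\pi_1(X)$ covered by Theorem~\ref{thm:rep}. They do not exclude an infinite $\Delta$ which such representations fail to detect.
\end{rmk}

\end{document}
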